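\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Lnorm}[1]{\|#1\|_{(L)}}

\title{Sharp bounds on the sub-Gaussian parameter\\ at every Orlicz level, with and without centering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
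For every $L>1$ we find the largest sub-Gaussian parameter $\sigma_X$ compatible with $\E e^{X^2}\le L$. For centered random variables the maximum of $\sigma_X^2$ is $\max\{1/2,\log L\}$, and we also find the maximum for each given variance. Without centering, the maximum is $\log L$ exactly when $L\ge e$. For $L<e$ it is attained by an asymmetric binary distribution, which is unique up to sign. In particular, the best constant in $\sigma_X\le c\,\|X\|_{\psi_2}$ for arbitrary random variables is $c\approx0.8604$, which exceeds the constant $\sqrt{\log2}$ found by Leskel\"a and Zhukov for centered ones. As a consequence we obtain the sharp form of the weighted Pinsker inequality of Bolley and Villani.
\end{abstract}

\section{Introduction}

The tails of a real random variable $X$ can be compared with Gaussian tails through a square-exponential moment or through the moment generating function. The first approach gives the \emph{sub-Gaussian norm at level} $L>1$,
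\[
 \Lnorm{X} \ = \ \inf\left\{K>0\colon \E e^{X^2/K^2}\le L\right\},
\]
and the second gives the \emph{sub-Gaussian parameter}
\[
 \sigma_X \ = \ \inf\left\{\sigma\ge0\colon \E e^{s(X-\E X)}\le e^{\sigma^2s^2/2}\ \text{for all } s\in\R\right\}.
\]
We call $X$ sub-Gaussian if $\Lnorm{X}<\infty$, and \emph{binary} if its law has a support of exactly two points. The level $L=2$ yields the usual norm $\|X\|_{\psi_2}$, and the level $L=e$ is customary in stochastic optimisation.

Leskel\"a and Zhukov \cite{LZ} proved the sharp inequalities
\begin{equation}
 \label{eq:LZ}
 \sqrt{3/8}\,\|X\|_{\psi_2} \ \le \ \sigma_X \ \le \ \sqrt{\log2}\,\|X\|_{\psi_2}
 \qquad\text{when } \E X=0.
\end{equation}
Centering is clearly needed for the lower bound. An upper bound of this form holds without it, but the constant $\sqrt{\log 2}$ turns out to be too small. In this note we determine the optimal upper bound with no centering hypothesis and at every level, together with all cases of equality.

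To state the result, let $\xi_w$ take the values $\pm1$ with probabilities $e^{\pm w}/(2\cosh w)$, so that $\xi_0$ is a Rademacher variable. For $w>0$, let $z\in(0,w)$ be the unique solution (Lemma~\ref{lem:z}) of
\begin{equation}
 \label{eq:z}
 2\sinh z\cdot\frac{\sinh(w-z)}{w-z} \ = \ \frac{\cosh w}{w}-\frac1{\sinh w}.
\end{equation}
With $r=\sqrt{(w-z)/(2\tanh z)}$, put
\begin{equation}
 \label{eq:Curve}
 X_w=r(\xi_w-\tanh z),\qquad
 \kappa(w)=r^2\,\frac{\tanh w}{w},\qquad
 \Lambda(w)=e^{r^2(1+\tanh^2z)}\,\frac{\cosh z}{\cosh w}.
\end{equation}
We will see that $\kappa(w)=\sigma_{X_w}^2$ and $\Lambda(w)=\E e^{X_w^2}$, and that $\Lambda$ is a bijection from $(0,\infty)$ onto $(1,e)$. Define
\[
 C(L) \ = \
 \begin{cases}
  \kappa(\Lambda^{-1}(L)), &\quad 1<L<e,\\
  \log L, &\quad L\ge e.
 \end{cases}
\]

\begin{theorem}
\label{the:Main}
For every $L>1$ and every sub-Gaussian random variable $X$,
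\[
 \sigma_X \ \le \ \sqrt{C(L)}\,\Lnorm{X}.
\]
When $L\ge e$, equality holds if and only if $X$ has the law of a multiple of $\xi_0$. When $L<e$, equality holds if and only if $X$ has the law of a multiple of $X_w$ with $w=\Lambda^{-1}(L)$, and in this range
\begin{equation}
 \label{eq:CBounds}
 \max\{\tfrac12,\log L\} \ < \ C(L) \ < \ \min\{1,\tfrac12+\log L\}.
\end{equation}
\end{theorem}

\begin{example}
Solving $\Lambda(w)=2$ numerically gives $w\approx1.656$ and $C(2)\approx0.7402$. The best constant in $\sigma_X\le c\,\|X\|_{\psi_2}$ is therefore $c\approx0.8604$, whereas $\sqrt{\log2}\approx0.8326$. The extremal variable takes the values $0.636$ and $-1.660$ with probabilities $0.965$ and $0.035$, approximately.
\end{example}

For centered variables the Rademacher distribution remains extremal down to the level $\sqrt e$, and below this level the constant stops changing.

\begin{theorem}
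\label{the:Centered}
For every $L>1$ and every centered sub-Gaussian random variable $X$,
\[
 \sqrt{(1-L^{-2})/2}\,\Lnorm{X} \ \le \ \sigma_X \ \le \ \sqrt{\max\{1/2,\log L\}}\,\Lnorm{X}.
\]
Both bounds are attained by nonzero variables. When $L>\sqrt e$, the upper bound is attained only by multiples of Rademacher variables.
\end{theorem}

The upper bound can be improved further when the variance is known.

\begin{theorem}
\label{the:Variance}
Let $L>1$, and let $X$ be centered with $\Lnorm{X}=1$ and variance $v$. There is a centered binary variable $Y$, with a law unique up to sign, such that $\Lnorm{Y}=1$ and $\Var Y=v$. It satisfies
\[
 \sigma_X^2 \ \le \ \max\{1/2,\sigma_Y^2\},
\]
and this bound is attained for every $v\in(0,\log L)$. If $L\ge2$, then $\sigma_X\le\sigma_Y$, with equality only for binary $X$, and $\sigma_Y^2$ increases strictly from $1/2$ to $\log L$ as $v$ runs through $(0,\log L]$.
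\end{theorem}

At $L=2$, Theorem~\ref{the:Variance} is strictly stronger than the upper bound in \eqref{eq:LZ} for every centered $X$ that is not a multiple of a Rademacher variable. We do not determine the best lower bound for a given variance.

We give two consequences. In the first, $H(\nu|\mu)$ denotes relative entropy and $|\nu-\mu|$ is the total variation measure.

\begin{corollary}
\label{cor:Pinsker}
Let $\mu,\nu$ be probability measures on a measurable space, and let $\varphi\ge0$ be measurable with $L=\int e^{\varphi^2}d\mu\in(1,\infty)$. Then
\[
 \int\varphi\,d|\nu-\mu| \ \le \ \sqrt{2\,C(L)\,H(\nu|\mu)},
\]
and the constant $C(L)$ is optimal for every $L$.
\end{corollary}

\begin{corollary}
\label{cor:Hilbert}
Let $L>1$, and let $X_1,\dots,X_n$ be independent random vectors in a separable real Hilbert space with $\E e^{|X_i|^2/K_i^2}\le L$. Then for all $t\ge0$,
\[
 \pr\Big(\Big|\sum_i(X_i-\E X_i)\Big|\ge t\Big) \ \le \ 2\exp\Big(-\frac{t^2}{2\,C(L)\sum_iK_i^2}\Big).
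\]
For centered vectors, $C(L)$ may be replaced by $\max\{1/2,\log L\}$.
\end{corollary}

Bolley and Villani \cite{BV} proved the inequality of Corollary~\ref{cor:Pinsker} with $1+\log L$ in place of $C(L)$, and used it to derive the transport inequality $T_1$ from a square-exponential moment; see also \cite{DGW}. In dual form their result reads $\sigma_X^2\le1+\log\E e^{X^2}$, which gives $\sigma_X\le1.31\,\|X\|_{\psi_2}$ without centering. By Theorem~\ref{the:Main}, their additive term $1$ can be lowered to $1/2$ in general, and can be removed exactly when $L\ge e$.

For centered variables, Li \cite{Li} gave explicit constants at a general level. At $L=2$ his upper constant is about $1.12$, and it was superseded by \eqref{eq:LZ}. At $L=e$, a standard estimate in stochastic optimisation is $\E e^{sX}\le e^{3s^2/4}$ \cite{LNS}. Theorem~\ref{the:Main} replaces this by $\E e^{s(X-\E X)}\le e^{s^2/2}$, whatever the mean. The lower bound in Theorem~\ref{the:Centered} comes from a classical argument \cite{BK,LZ} and is not claimed as new. Sharp constants for the related problem of Gaussian domination in convex order were recently found in \cite{DP,Zhang}.

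Our first step, a reduction to binary distributions by counting the zeros of a Lagrangian, follows an idea of \cite{LZ}. We extend it to an arbitrary mean and a variance constraint. The main new difficulty is the remaining optimisation over non-centered binary distributions, which is not convex. We solve it with a dual bound whose power series coefficients change sign at most once.

Section~\ref{sec:Upper} proves the upper bounds, Section~\ref{sec:Lower} the lower bound, and Section~\ref{sec:Corollaries} the corollaries. Two elementary lemmas are placed in Appendix~\ref{sec:Aux}.

\section{Proof of upper bounds}
\label{sec:Upper}

Section~\ref{sec:Reduction} reduces all three theorems to binary distributions. Sections~\ref{sec:CenteredBinary} and~\ref{sec:GeneralBinary} treat centered and general binary distributions, and Section~\ref{sec:Conclusion} combines the results. By monotone convergence, $\Lnorm{X}\le1$ is equivalent to $\E e^{X^2}\le L$.

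We use the exact form of the Kearns--Saul inequality \cite{KS}, \cite[Theorem~3.1]{BM}. It states that a binary variable with atoms at distance $d$ and weights $p,q$ has $\sigma^2=d^2(p-q)/(2\log(p/q))$, which is read as $d^2/4$ if $p=q$. Up to sign, every binary law is that of
\begin{equation}
 \label{eq:Binary}
 Y=r(\xi_w-\theta),\qquad r>0,\quad w\ge0,\quad\theta\in\R.
\end{equation}
The Kearns--Saul formula and a direct computation give
\begin{align}
 \label{eq:BinarySigma}
 \sigma_Y^2 &\ = \ r^2\,\frac{\tanh w}{w} \ = \ \frac{\sinh2w}{2w}\,\Var Y,\\
 \label{eq:BinaryMoment}
 \E e^{Y^2} &\ = \ e^{r^2(1+\theta^2)}\,\frac{\cosh(w-2r^2\theta)}{\cosh w}.
\end{align}
Here and below, expressions at $w=0$ are defined by continuity. In particular, $\sigma_{X_w}^2=\kappa(w)$ and $\E e^{X_w^2}=\Lambda(w)$.

\subsection{Reduction to binary distributions}
\label{sec:Reduction}

\begin{proposition}
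\label{pro:Reduction}
Assume that $X$ is not binary, that $\E e^{X^2}<\infty$, and that $\sigma_X^2>1/2$. Then there is a binary variable $Y$ with
\[
 \E Y=\E X,\qquad \sigma_Y=\sigma_X,\qquad \Var Y<\Var X,\qquad \E e^{Y^2}<\E e^{X^2}.
\]
\end{proposition}

The proof rests on a moment problem. Let $\cH(m,b,L)$ be the set of probability measures $\mu$ on $\R$ with
\[
 \int x\,d\mu=m,\qquad \int x^2\,d\mu\le b,\qquad \int e^{x^2}d\mu\le L.
\]
It is nonempty exactly when $(m,b,L)$ lies in the convex set $D=\{b\ge m^2,\ L\ge e^{m^2}\}$.

\begin{lemma}
\label{lem:Moment}
Let $s\ne0$, $b>m^2$ and $L>e^{m^2}$. The functional $\mu\mapsto\int e^{sx}d\mu$ has a maximum on $\cH(m,b,L)$, and every maximiser is supported on at most two points.
\end{lemma}

\begin{proof}
The bound on $\int e^{x^2}d\mu$ makes $\cH(m,b,L)$ tight, and makes $x$ and $e^{sx}$ uniformly integrable over it. The two inequality constraints are preserved under weak limits by Fatou's lemma. So the set is weakly compact and the functional is continuous on it. Hence a maximum $V(m,b,L)$ exists at every point of $D$.

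Taking mixtures shows that $V$ is concave on $D$, and $V$ is nondecreasing in $b$ and $L$. At the given interior point it therefore has a supergradient $(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_2,\lambda_3\ge0$. Since $e^{sx}=V(x,x^2,e^{x^2})$, the function
\[
 f(x) \ = \ V(m,b,L)+\lambda_1(x-m)+\lambda_2(x^2-b)+\lambda_3(e^{x^2}-L)-e^{sx}
\]
is nonnegative on $\R$. This forces $\lambda_3>0$, because $e^{sx}$ is not bounded above by a quadratic polynomial. A maximiser $\mu$ satisfies $\int f\,d\mu\le0$, and so it is concentrated on the zeros of $f$.

Suppose that $f$ has three zeros. They are minima, so by Rolle's theorem $f'$ has at least five zeros and $f''$ at least four. However,
\[
 e^{-sx}f''(x) \ = \ 2\lambda_2e^{-sx}+2\lambda_3(1+2x^2)e^{x^2-sx}-s^2
\]
is strictly convex, because the logarithm of the middle term has second derivative $(6+8x^4)/(1+2x^2)^2>0$. Thus $f''$ has at most two zeros, a contradiction.
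\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:Reduction}]
Put $m=\E X$, $b=\E X^2$ and $L=\E e^{X^2}$. The support of $X$ has at least three points, so $b>m^2$ and $L>e^b$. The function
\[
 q(s)=2s^{-2}\log\E e^{s(X-m)},\qquad q(0)=\Var X,
\]
is continuous and has supremum $\sigma_X^2$. From $sX\le s^2/4+X^2$ we get $\limsup_{|s|\to\infty}q(s)\le1/2$. Hence the supremum is attained at some $s\in\R$.

We claim that some binary $Z$ with law in $\cH(m,b,L)$ has $\sigma_Z>\sigma_X$. If $s\ne0$, let the law of $Z$ be a maximiser in Lemma~\ref{lem:Moment}. The law of $X$ is not a maximiser, so $\E e^{sZ}>\E e^{sX}$ and $\sigma_Z^2>q(s)=\sigma_X^2$. In particular, $Z$ is not constant.

If $s=0$, then $\sigma_X^2=\Var X$. The variable with values $\pm\sqrt b$ and mean $m$ has the same variance as $X$, and its square-exponential moment is $e^b<L$. After a small perturbation that preserves the mean and the variance, we obtain a binary $Z$ with unequal weights and $\E e^{Z^2}<L$. Then $\sigma_Z^2>\Var Z=\sigma_X^2$ by \eqref{eq:BinarySigma}, which proves the claim.

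Now take $Y=m+\lambda(Z-m)$ with $\lambda=\sigma_X/\sigma_Z<1$. The first three assertions are immediate, and convexity gives $\E e^{Y^2}\le\lambda L+(1-\lambda)e^{m^2}<L$.
\end{proof}

\subsection{Centered binary distributions}
\label{sec:CenteredBinary}

The variable \eqref{eq:Binary} is centered when $\theta=\tanh w$. If in addition $\sigma_Y^2=c$, then \eqref{eq:BinarySigma}--\eqref{eq:BinaryMoment} give $\E e^{Y^2}=F(c,w)$, where
\[
 F(c,w) \ = \ e^{2cw\coth2w}\,\frac{\cosh((2c-1)w)}{\cosh w}.
\]
Increasing $c$ dilates $Y$, so $F$ is strictly increasing in $c$.

\begin{lemma}
\label{lem:F}
For $c\ge1/2$, the function $F(c,\cdot)$ is strictly increasing on $[0,\infty)$, with $F(c,0)=e^c$. Its limit at infinity is $2$ if $c=1/2$, and $\infty$ if $c>1/2$.
\end{lemma}

\begin{proof}
For $w>0$,
\[
 \partial_w\log F \ = \ 2c\Big(\coth2w-\frac{2w}{\sinh^22w}\Big)+(2c-1)\tanh((2c-1)w)-\tanh w.
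\]
The bracket exceeds $\coth2w-1/\sinh2w=\tanh w$, and the middle term is nonnegative. Hence the derivative is positive. The value at zero and the limits follow from the formula for $F$.
\end{proof}

\subsection{General binary distributions}
\label{sec:GeneralBinary}

In this section we minimise $\E e^{Y^2}$ over all binary $Y$ with a given sub-Gaussian parameter.

\begin{proposition}
\label{pro:Binary}
Let $Y$ be binary.
\begin{enumerate}
\item[(i)] If $\sigma_Y^2=c\ge1$, then $\E e^{Y^2}\ge e^c$, with equality only if $Y$ has the law of $\sqrt c\,\xi_0$.
\item[(ii)] If $\sigma_Y^2=\kappa(w)$ for some $w>0$, then $\E e^{Y^2}\ge\Lambda(w)$, with equality only if $Y$ has the law of $X_w$ or $-X_w$.
\end{enumerate}
Moreover, $1/2<\kappa(w)<1$ and $\Lambda(w)<e^{\kappa(w)}$ for all $w>0$.
\end{proposition}

We first derive a family of lower bounds (Section~\ref{sec:Dual}) and then choose the member that is tight (Section~\ref{sec:Optimal}). Section~\ref{sec:Curve} shows that the two cases cover all values $\sigma_Y^2>1/2$.

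\subsubsection{A dual bound and its power series}
\label{sec:Dual}

Let $I(\eta)=\int_0^\eta\artanh x\,dx$ be the convex conjugate of $\log\cosh$. For $|\eta|<1$ we have $\log\cosh y\ge y\eta-I(\eta)$, with equality when $\eta=\tanh y$. Define
\[
 \Gamma_c(w,\eta) \ = \ c\,(1-\eta^2)\,w\coth w+w\eta-I(\eta)-\log\cosh w,
\]
and for $0<u<1$ let
\[
 g_{c,u}(w) \ = \ \Gamma_c(w,u\tanh w).
\]

\begin{lemma}
\label{lem:Dual}
If $Y=r(\xi_w-\theta)$ has $\sigma_Y^2=c$, then for every $u\in(0,1)$,
\[
 \log\E e^{Y^2} \ \ge \ g_{c,u}(w)+r^2(\theta-u\tanh w)^2,
\]
with equality when $u\tanh w=\tanh(w-2r^2\theta)$.
\end{lemma}

\begin{proof}
Put $\eta=u\tanh w$. By \eqref{eq:BinaryMoment} and the inequality for $\log\cosh$,
\[
 \log\E e^{Y^2} \ \ge \ r^2(1+\theta^2-2\theta\eta)+w\eta-I(\eta)-\log\cosh w.
\]
It remains to use $1+\theta^2-2\theta\eta=1-\eta^2+(\theta-\eta)^2$ and $r^2=cw\coth w$.
\end{proof}

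\begin{lemma}
\label{lem:Series}
For $0<u<1$ and $n\ge2$, let
\begin{equation}
 \label{eq:AR}
 A_n=1-u-\frac{1-u^n}{n},\qquad R_n=\frac1{A_n}\Big(\frac{n-1}{n+1}-u^2\Big).
\end{equation}
Then
\begin{equation}
 \label{eq:Series}
 g_{c,u}(w) \ = \ c+\sum_{n=2,4,\dots}\frac{A_n}{n-1}\,(cR_n-1)\tanh^nw.
\end{equation}
If $g_{c,u}'(w_0)=0$ for some $w_0>0$, then $w_0$ is the unique minimiser of $g_{c,u}$ on $[0,\infty)$, and $c>1/2$.
\end{lemma}

\begin{proof}
Write $\tau=\tanh w$. With sums over even $n\ge2$,
\begin{align*}
 w\coth w&=1+\sum\frac{\tau^n}{n+1}, & w\tau&=\sum\frac{\tau^n}{n-1},\\
 \log\cosh w&=\sum\frac{\tau^n}{n}, & I(u\tau)&=\sum\frac{u^n\tau^n}{n(n-1)}.
\end{align*}
The coefficient of $\tau^n$ in $g_{c,u}$ is therefore
\[
 a_n \ = \ \frac{c}{n+1}+\frac{u-cu^2}{n-1}-\frac{u^n}{n(n-1)}-\frac1n \ = \ \frac{A_n}{n-1}\,(cR_n-1).
\]

By Lemma~\ref{lem:R}, $A_n>0$, and $R_n$ increases strictly to $1+u$. Suppose that $g_{c,u}'(w_0)=0$. The $a_n$ are not all zero, so they must take both signs. A positive coefficient gives $c(1+u)>1$, and hence $c>1/2$.

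Let $k$ be the first index with $a_k\ge0$. Then $a_n<0$ for $n<k$ and $a_n>0$ for $n>k$. Consequently $\sum na_n\tau^{n-k}$ is strictly increasing in $\tau\in(0,1)$. This sum has the sign of $g_{c,u}'(w)$. Hence $g_{c,u}'$ is negative on $(0,w_0)$ and positive on $(w_0,\infty)$.
\end{proof}

\subsubsection{The optimal distributions}
\label{sec:Optimal}

\begin{proof}[Proof of Proposition~\ref{pro:Binary}]
(i) Take $u=1/3$. Then $A_2=2/9$ and $R_2=1$, so $R_n>1$ for $n>2$. For $c\ge1$, the series \eqref{eq:Series} shows that $g_{c,u}(w)>c=g_{c,u}(0)$ for all $w>0$. By Lemma~\ref{lem:Dual}, $\log\E e^{Y^2}\ge c$, and equality requires $w=0$ and $\theta=0$.

(ii) Fix $w>0$, and let $z$ and $r$ be as in \eqref{eq:z}--\eqref{eq:Curve}. Put $c=\kappa(w)$, $\eta=\tanh z$ and $u=\tanh z/\tanh w\in(0,1)$. Since $cw\coth w=r^2$ and $2r^2\eta=w-z$, we have
\[
 \partial_\eta\Gamma_c(w,\eta) \ = \ -2r^2\eta+w-z \ = \ 0.
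\]
Denote the right side of \eqref{eq:z} by $B$. The logarithmic derivative of $w\coth w$ equals $B/\cosh w$, and so
\begin{align*}
 \partial_w\Gamma_c(w,\eta)
 &\ = \ \frac{r^2B}{\cosh^2z\,\cosh w}+\tanh z-\tanh w\\
 &\ = \ \frac1{\cosh z\,\cosh w}\Big(\frac{(w-z)B}{2\sinh z}-\sinh(w-z)\Big) \ = \ 0
\end{align*}
by \eqref{eq:z}. Thus $g_{c,u}'(w)=0$. By Lemma~\ref{lem:Series}, $c>1/2$ and $w$ is the unique minimiser of $g_{c,u}$. The equality case of Lemma~\ref{lem:Dual}, applied to $X_w$, gives $g_{c,u}(w)=\log\Lambda(w)$.

Now let $Y=r'(\xi_{w'}-\theta')$ satisfy $\sigma_Y^2=c$. Lemma~\ref{lem:Dual} with the same $u$ gives
\[
 \log\E e^{Y^2} \ \ge \ g_{c,u}(w')+r'^2(\theta'-u\tanh w')^2 \ \ge \ \log\Lambda(w).
\]
Equality forces $w'=w$ and $\theta'=\tanh z$, and then $r'=r$ by \eqref{eq:BinarySigma}.

Finally, $\log\Lambda(w)=g_{c,u}(w)<g_{c,u}(0)=c$. Applying (i) to $X_w$ shows that this is possible only if $c<1$.
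\end{proof}

\subsubsection{The curve of optimal constants}
\label{sec:Curve}

\begin{lemma}
\label{lem:Curve}
The functions $\kappa$ and $\Lambda$ are decreasing bijections from $(0,\infty)$ onto $(1/2,1)$ and $(1,e)$, respectively. Moreover, $\kappa(w)<1/2+\log\Lambda(w)$.
\end{lemma}

\begin{proof}
Both functions are continuous by Lemma~\ref{lem:z}. If $\kappa(w)=\kappa(w')$, then Proposition~\ref{pro:Binary}(ii) shows that $X_w$ and $X_{w'}$ have the same law up to sign, so $w=w'$. If $\kappa(w)<\kappa(w')$, then the same proposition, applied to $\lambda X_{w'}$ with $\lambda^2=\kappa(w)/\kappa(w')<1$, gives $\Lambda(w)<\Lambda(w')$. Hence both functions are injective, and therefore strictly monotone. It remains to find their limits.

As $w\to0$, equation \eqref{eq:z} reads $2z(1+O(w^2))=2w/3+O(w^3)$. Thus $z/w\to1/3$ and $r\to1$, so that $\kappa\to1$ and $\Lambda\to e$.

As $w\to\infty$, multiplying \eqref{eq:z} by $2we^{-w}$ gives
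\[
 (1-e^{-2z})(1-e^{-2(w-z)})\,\frac{w}{w-z} \ \to \ 1.
\]
This cannot happen along a sequence on which $z$ is bounded, so $z\to\infty$. Since $1/2<\kappa(w)<1/(2\tanh z)$, we get $\kappa\to1/2$.

To find the limit of $\Lambda$, fix $\delta,t>0$. Apply Proposition~\ref{pro:Binary}(ii) to $\delta+\rho(\xi_t-1)$ with $\rho^2=\kappa(w)\,t\coth t$. This gives $\Lambda(w)\le e^{\delta^2}+e^{-2t+(2\rho-\delta)^2}$, and hence
\[
 \limsup_{w\to\infty}\Lambda(w) \ \le \ e^{\delta^2}\Big(1+e^{2t(\coth t-1)-2\delta\sqrt{2t\coth t}}\Big).
\]
Letting $t\to\infty$ and then $\delta\to0$ shows that $\Lambda\to1$.

For the last claim, put $c=\kappa(w)$ and $u=1/c-1\in(0,1)$. Then $cR_n<c(1+u)=1$ for all $n$, so $g_{c,u}$ is decreasing by \eqref{eq:Series}. Because $c(1-u^2)+u-1=0$, its limit at infinity is $\log2-I(u)$. The power series of $I$ gives $I(u)\le u^2I(1)=u^2\log2$. Lemma~\ref{lem:Dual} now yields
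\[
 \log\Lambda(w) \ \ge \ (1-u^2)\log2 \ = \ \frac{2c-1}{c^2}\,\log2 \ > \ c-\frac12. \qedhere
\]
\end{proof}

\subsection{Concluding the proofs of the upper bounds}
\label{sec:Conclusion}

\begin{proof}[Proof of Theorem~\ref{the:Main}]
Lemma~\ref{lem:Curve} shows that $C(L)$ is well defined. Together with Proposition~\ref{pro:Binary}, it also gives \eqref{eq:CBounds}. Let $X_*=\sqrt{\log L}\,\xi_0$ if $L\ge e$, and $X_*=X_w$ with $w=\Lambda^{-1}(L)$ otherwise. Then $\E e^{X_*^2}=L$ and $\sigma_{X_*}^2=C(L)$, so all multiples of $X_*$ attain equality.

Conversely, let $\Lnorm{X}=1$ and suppose that $\sigma_X^2\ge C(L)$. Choose $\lambda\in(0,1]$ with $\sigma_{\lambda X}^2=C(L)>1/2$. Propositions~\ref{pro:Reduction} and~\ref{pro:Binary} give $\E e^{\lambda^2X^2}\ge L$, with equality only if $\lambda X$ has the law of $\pm X_*$. On the other hand, $\E e^{\lambda^2X^2}\le\E e^{X^2}\le L$. Hence $\lambda=1$, and $X$ has the law of $\pm X_*$.
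\end{proof}

The value $1/2$ in the other two theorems is attained by the following variables.

\begin{example}
\label{exa:Half}
Fix $0<v<\log L$, and let $W$ have a density proportional to $e^{-x^2}/(1+x^2)$. Let the law of $X$ be the mixture of the laws of $W$ and $a\xi_0$ with weights $\varepsilon$ and $1-\varepsilon$, where $a$ is chosen so that $\Var X=v$. As $\varepsilon\to0$ we have $\E e^{X^2}\to e^v$, so $\E e^{X^2}\le L$ for small $\varepsilon>0$. Also, $\E e^{X^2/K^2}=\infty$ for every $K<1$. Hence $\Lnorm{X}=1$, and inequality \eqref{eq:Gauss} below shows that $\sigma_X^2\ge1/2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{the:Centered}: Upper bound]
Let $\Lnorm{X}=1$ and suppose that $c=\sigma_X^2>1/2$. Proposition~\ref{pro:Reduction} and Lemma~\ref{lem:F} give $L\ge\E e^{X^2}\ge e^c$, where the second inequality is strict unless $X$ has the law of $\sqrt c\,\xi_0$. This proves the bound and the statement on equality. The bound is attained by $\xi_0$ when $L\ge\sqrt e$, and by Example~\ref{exa:Half} when $L\le\sqrt e$.
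\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:Variance}]
Jensen's inequality gives $0<v\le\log L$. Up to sign, the centered binary variables with variance $v$ are $Y=\sqrt v\cosh w\,(\xi_w-\tanh w)$ with $w\ge0$. They satisfy
\[
 \E e^{Y^2} \ = \ \sum_{k=0}^\infty\frac{v^k}{k!}\,\frac{\cosh((2k-1)w)}{\cosh w},
\]
which increases continuously and strictly from $e^v$ to $\infty$ as a function of $w$. So exactly one $w$ gives $\E e^{Y^2}=L$, which for bounded $Y$ is equivalent to $\Lnorm{Y}=1$. Fix this $w$, and note that $F(\sigma_Y^2,w)=L$.

If $X$ is binary, it has the law of $\pm Y$. Suppose that $X$ is not binary, and that $c=\sigma_X^2$ satisfies both $c>1/2$ and $c\ge\sigma_Y^2$. Proposition~\ref{pro:Reduction} provides a centered binary $Z$ with $\sigma_Z^2=c$, $\Var Z<v$ and $\E e^{Z^2}<L$. Let $w'$ be its parameter in \eqref{eq:Binary}. Since $c/\Var Z>\sigma_Y^2/v$, formula \eqref{eq:BinarySigma} gives $w'>w$. Lemma~\ref{lem:F} then leads to the contradiction
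\[
 L \ > \ F(c,w') \ > \ F(c,w) \ \ge \ F(\sigma_Y^2,w) \ = \ L.
\]
Thus every non-binary $X$ has $\sigma_X^2\le1/2$ or $\sigma_X<\sigma_Y$, which proves the bound. It is attained by $Y$ if $\sigma_Y^2\ge1/2$, and by Example~\ref{exa:Half} otherwise.

Now let $L\ge2$. Because $F(1/2,w)<2$, we have $\sigma_Y^2>1/2$. This gives $\sigma_X\le\sigma_Y$ and the case of equality. By the series above, $w$ decreases strictly from $\infty$ to $0$ as $v$ runs through $(0,\log L]$. By Lemma~\ref{lem:F}, the solution $c>1/2$ of $F(c,w)=L$ is strictly decreasing in $w$, equals $\log L$ at $w=0$, and tends to $1/2$ as $w\to\infty$.
\end{proof}

\section{Proof of lower bound}
\label{sec:Lower}

The argument is the classical one \cite{BK,LZ}, written for a general level.

\begin{proof}[Proof of Theorem~\ref{the:Centered}: Lower bound]
Let $X$ be centered and nonzero, and let $G$ be a standard Gaussian variable independent of $X$. For $K^2>2\sigma_X^2$, integrating in the two possible orders gives
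\begin{equation}
 \label{eq:Gauss}
 \E e^{X^2/K^2} \ = \ \E e^{\sqrt2\,GX/K} \ \le \ \E e^{\sigma_X^2G^2/K^2} \ = \ (1-2\sigma_X^2/K^2)^{-1/2}.
\end{equation}
The right side equals $L$ when $K^2=2\sigma_X^2/(1-L^{-2})$, which proves the bound. For Gaussian $X$, \eqref{eq:Gauss} is an identity, and so the bound is attained.
\end{proof}

\section{Proofs of the corollaries}
\label{sec:Corollaries}

The first proof uses the standard duality between entropy and moment generating functions, as in \cite{BG}.

\begin{proof}[Proof of Corollary~\ref{cor:Pinsker}]
We may assume that $H=H(\nu|\mu)$ is finite. The Gibbs inequality $\int h\,d\nu\le H+\log\int e^hd\mu$ with $h=\varphi$ shows that $\varphi$ is $\nu$-integrable. Let $X=\varphi$ where $d\nu/d\mu\ge1$, and $X=-\varphi$ elsewhere. Under $\mu$ we have $\E e^{X^2}=L$. Taking $h=s(X-\int X\,d\mu)$ and applying Theorem~\ref{the:Main}, we find that for $s>0$,
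\[
 s\int\varphi\,d|\nu-\mu| \ = \ s\Big(\int X\,d\nu-\int X\,d\mu\Big) \ \le \ H+C(L)s^2/2.
\]
Optimising over $s$ gives the inequality.

For optimality, let $\mu$ and $\nu$ be the laws of $\xi_w$ and $-\xi_w$. Then $H=2w\tanh w$, and $|\nu-\mu|$ has mass $\tanh w$ at each of $\pm1$. If $L<e$, take $w=\Lambda^{-1}(L)$ and $\varphi(x)=r|x-\tanh z|$. Both sides of the inequality then equal $2r\tanh w$. If $L\ge e$, take $\varphi=\sqrt{\log L}$. The ratio of the two sides then tends to one as $w\to0$.
\end{proof}

The second proof combines the hyperbolic cosine method of Pinelis \cite{Pinelis} with a reduction to one dimension.

\begin{proof}[Proof of Corollary~\ref{cor:Hilbert}]
Let $X$ be a random vector with $\E e^{|X|^2/K^2}\le L$. Fix a vector $x$ and a number $s>0$. Put $y=x-s\E X$, and choose a unit vector $a$ with $y=|y|a$. On an enlarged probability space, let $Y$ take the values $\pm|X|$ with conditional probabilities chosen so that $\E(Y\mid X)=\langle X,a\rangle$. Then
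\[
 |y+sX|^2 \ = \ \E\big((|y|+sY)^2\,\big|\,X\big),
\]
and Theorem~\ref{the:Main} gives $\sigma_Y^2\le C(L)K^2$. The function $t\mapsto\cosh\sqrt t$ is convex, and $|y|+s\E Y=\langle x,a\rangle$. Therefore
\[
 \E\cosh|x+s(X-\E X)| \ \le \ \E\cosh(|y|+sY) \ \le \ e^{C(L)K^2s^2/2}\cosh|x|.
\]
Applying this to one summand at a time shows that $S=\sum_i(X_i-\E X_i)$ satisfies $\E\cosh|sS|\le\exp(C(L)s^2\sum_iK_i^2/2)$. The claim follows from Markov's inequality, the bound $\cosh st\ge e^{st}/2$, and optimisation over $s$. If $X$ is centered, then so is $Y$, and Theorem~\ref{the:Centered} may be used instead.
\end{proof}

\appendix

\section{Auxiliary results}
\label{sec:Aux}

\begin{lemma}
\label{lem:z}
For every $w>0$, equation \eqref{eq:z} has a unique solution $z\in(0,w)$, and this solution is continuous in $w$.
\end{lemma}

\begin{proof}
The logarithmic derivative of the left side with respect to $z$ is
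\[
 \coth z-\Big(\coth(w-z)-\frac1{w-z}\Big).
\]
It is positive, because $\coth z>1$ and $\coth y-1/y<1$ for $y>0$. Hence the left side increases strictly from $0$ to $2\sinh w$. The right side equals $2(w\sinh w)^{-1}\int_0^w\sinh^2t\,dt$, which lies strictly between these limits. Continuity follows from the implicit function theorem.
\end{proof}

\begin{lemma}
\label{lem:R}
For $0<u<1$, the numbers $A_n$ in \eqref{eq:AR} are positive, and $R_n$ increases strictly to $1+u$.
\end{lemma}

\begin{proof}
We have $A_n=\int_u^1(1-x^{n-1})\,dx$, which is positive and increasing in $n$. Thus $\rho_n(x)=(1-x^{n-1})/A_n$ is a probability density on $(u,1)$, and integration gives
\[
 R_n \ = \ 2\int_u^1x\,\rho_n(x)\,dx-\frac{2u^{n+1}}{(n+1)A_n}.
\]
The subtracted term is strictly decreasing in $n$. The ratio $\rho_{n+1}/\rho_n$ is proportional to
\[
 \frac{1-x^n}{1-x^{n-1}} \ = \ 1+\frac1{x^{-1}+\dots+x^{-(n-1)}},
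\]
and so it is increasing in $x$. Its covariance with $x$ under $\rho_n$ is therefore nonnegative, which means that $\int x\rho_{n+1}\ge\int x\rho_n$. Hence $R_n$ is strictly increasing. By \eqref{eq:AR}, its limit is $(1-u^2)/(1-u)=1+u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
S.~G. Bobkov and F.~G\"otze, \emph{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. \textbf{163} (1999), 1--28.

\bibitem{BV}
F.~Bolley and C.~Villani, \emph{Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to transportation inequalities}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{14} (2005), 331--352.

\bibitem{BK}
V.~V. Buldygin and Yu.~V. Kozachenko, \emph{Metric characterization of random variables and random processes}, American Mathematical Society, 2000.

\bibitem{BM}
V.~V. Buldygin and K.~K. Moskvichova, \emph{The sub-Gaussian norm of a binary random variable}, Theory Probab. Math. Statist. \textbf{86} (2013), 33--49.

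\bibitem{DP}
D.~Davis and S.~Power, \emph{The sharp one-dimensional convex sub-Gaussian comparison constant}, arXiv:2604.03170, 2026.

\bibitem{DGW}
H.~Djellout, A.~Guillin, and L.~Wu, \emph{Transportation cost-information inequalities and applications to random dynamical systems and diffusions}, Ann. Probab. \textbf{32} (2004), 2702--2732.

\bibitem{KS}
M.~Kearns and L.~Saul, \emph{Large deviation methods for approximate probabilistic inference}, Proc. 14th Conference on Uncertainty in Artificial Intelligence, 1998, pp.~311--319.

\bibitem{LNS}
G.~Lan, A.~Nemirovski, and A.~Shapiro, \emph{Validation analysis of mirror descent stochastic approximation method}, Math. Program. \textbf{134} (2012), 425--458.

\bibitem{LZ}
L.~Leskel\"a and M.~Zhukov, \emph{Sharp constants relating the sub-Gaussian norm and the sub-Gaussian parameter}, arXiv:2507.05928, 2025.

\bibitem{Li}
Y.~Li, \emph{A simple note on the basic properties of subgaussian random variables}, arXiv:2407.07348, 2024.

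\bibitem{Pinelis}
I.~Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. \textbf{22} (1994), 1679--1706.

\bibitem{Zhang}
Y.~Zhang, \emph{Sharp one-dimensional sub-Gaussian comparison in convex order}, arXiv:2604.26819, 2026.

\end{thebibliography}

\end{document}
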